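\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nodal}{\mathcal N_\Omega^h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}

\title[The improved Pleijel theorem for the Robin problem]
{A short proof of the improved Pleijel theorem for the Robin problem
on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gittins, Hassannezhad, L\'ena and Sher showed that Pleijel's nodal domain
theorem holds, with a gain depending only on the dimension, for the Robin
Laplacian on any bounded Lipschitz domain in $\R^n$, $n\ge2$, and for any
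bounded Robin parameter. We give a short proof that uses no quantitative
isoperimetric or Faber--Krahn inequality and no theorem on sphere packings.
The boundary is handled by the Sobolev, trace and H\"older inequalities, and
the gain comes from a mean value inequality for ground states. The method also
sharpens their bounds on Courant-sharp eigenvalues of $C^2$ domains and removes
their convexity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, a bounded Lipschitz domain $\Omega\subset\R^n$ with outer unit
normal $\nu$, and a function $h\in L^\infty(\partial\Omega,\R)$ of arbitrary
sign. (A domain is a non-empty connected open set.) The Robin problem
\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega,\\
\partial_\nu u+hu=0&\text{on }\partial\Omega
\end{cases}
\]
is understood weakly: an eigenfunction is a non-zero, real-valued
$u\in H^1(\Omega)$ such that
\begin{equation}\label{eq:weak}
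\int_\Omega\nabla u\cdot\nabla f+\int_{\partial\Omega}huf=\mu\int_\Omega uf
\qquad\text{for all }f\in H^1(\Omega).
\end{equation}
We list the eigenvalues with multiplicity as
$\mu_1\le\mu_2\le\dots\to+\infty$.

An eigenfunction $u$ is smooth in $\Omega$, and its nodal domains are the
components of $\{x\in\Omega:u(x)\ne0\}$. We write $\nodal(k)$ for the largest
number of nodal domains of an eigenfunction with eigenvalue $\mu_k$. Courant's
theorem gives $\nodal(k)\le k$, and $\mu_k$ is called Courant-sharp when
equality holds. For the Dirichlet problem, Pleijel \cite{Pl} and B\'erard and
Meyer \cite{BM} showed that the upper limit of the nodal count divided by $k$
is at most
\[
\gamma(n):=\frac{(2\pi)^n}{\omega_n^2\,j^n}<1.
\]
Here $\omega_n$ is the volume of the unit ball and $j^2$ is its first Dirichlet
eigenvalue, so that $j$ is the first positive zero of the Bessel function
$J_{(n-2)/2}$. Bourgain \cite{Bo}, Steinerberger \cite{St} and Donnelly
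\cite{Do} lowered this constant. Their idea is that nodal domains which nearly
saturate the Faber--Krahn inequality are nearly equal balls, and equal balls
cannot fill space.

Pleijel's bound was extended to the Neumann problem on piecewise analytic
planar domains by Polterovich \cite{Po}, and to $C^{1,1}$ domains with $h\ge0$
by L\'ena \cite{Le}. Still for $C^{1,1}$ domains, Hassannezhad and Sher
\cite{HS} allowed $h$ to change sign and obtained an improved constant, using
the quantitative Faber--Krahn inequality of \cite{BDV} and Rogers' packing
bound. De Ponti, Farinelli and Violo \cite{DFV} reached Lipschitz domains for
$h=0$, with the constant $\gamma(n)$. Finally, Gittins, Hassannezhad, L\'ena
and Sher \cite[Theorem 3.3]{GHLS} proved that, for all $\Omega$ and $h$ as
above,
\begin{equation}\label{eq:main}
\limsup_{k\to\infty}\frac{\nodal(k)}{k}\le\gamma(n)-\varepsilon(n),
\qquad\text{where }\varepsilon(n)>0.
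\end{equation}
The core of their proof is a quantitative Faber--Krahn inequality for mixed
Dirichlet--Neumann eigenvalues. It is derived from the results of \cite{DFV},
the quantitative isoperimetric inequality \cite{FMP08} and the level set method
of \cite{FMP09}.

We give a short proof of \eqref{eq:main} in the same generality (see
Theorem~\ref{thm:improved}). Beyond basic facts on Sobolev spaces and
eigenfunctions, we quote only Weyl's law for the Dirichlet Laplacian and the
classical P\'olya--Szeg\H{o} and Faber--Krahn inequalities, without their
equality cases. There are two steps.

The first step shows that all but $o(k)$ nodal domains have first
\emph{Dirichlet} eigenvalue at most $(1+o(1))\mu_k$ (see
Proposition~\ref{prop:dirichlet}), so mixed eigenvalues never appear. We sort
the nodal domains by their $L^2$ mass near $\partial\Omega$ and apply a cut-off,
as L\'ena does in \cite{Le}. His reflection across the boundary, which needs
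regularity, is replaced by the Sobolev and H\"older inequalities. Non-sharp
inequalities of Sobolev type serve a similar purpose in \cite{DFV} and in the
work of Frank and Helffer \cite{FH} on degenerate operators.

The second step follows the idea of \cite{Bo,St,Do}, but replaces the stability
theorem by an elementary inequality. Let $\phi$ and $v$ be the positive,
$L^2$-normalised Dirichlet ground states of the unit ball and of a bounded
domain with first eigenvalue at most $j^2$, both extended by zero. Then
\begin{equation}\label{eq:mvintro}
v\le\phi(0)\,(v*\phi).
\end{equation}
If the domain has nearly minimal volume, rearrangement shows that $\sup v$ is
nearly $\phi(0)$. Hence $v*\phi$ is nearly $1$ at some point, which says exactly
that $v$ is close in $L^2$ to a translate of $\phi$ (see
Proposition~\ref{prop:stable}).

Inequality \eqref{eq:mvintro} is the classical Sturm comparison for spherical
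means, in integrated form, and it implies Chiti's bound $\sup v\le\phi(0)$
\cite{Ch}. Balls centred at a maximum point of an eigenfunction were used for
other purposes in \cite{GM,LS}. The stability of ground states is itself known:
Allen, Kriventsov and Neumayer \cite{AKN} proved a sharp quantitative form by
much deeper methods, and stability for Chiti's inequalities is deduced from
their theorem in \cite{Am}. Our contribution here is the short argument. It uses
compactness once, so it gives no numerical value for $\varepsilon(n)$; none is
asserted in \cite{GHLS} either.

Geometric bounds on Courant-sharp eigenvalues were given in \cite{BH,BG} for the
Dirichlet problem, in \cite{GL} for $h\ge0$, and in \cite[Section 4]{GHLS} for
general $h$. The bounds on their number in the last two papers assume that
$\Omega$ is convex. Since our first step is not asymptotic, it also yields the
bounds of \cite{GHLS}, in a stronger form and without convexity (see
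Theorem~\ref{thm:sharp}).

\section*{Plan of the paper}
Section~\ref{sec:dirichlet} contains the reduction to Dirichlet eigenvalues. In
Section~\ref{sec:pleijel} we deduce Pleijel's theorem and then its improvement.
The stability statement needed for the latter is proved in the Appendix.
Section~\ref{sec:sharp}, which is not needed for \eqref{eq:main}, treats
Courant-sharp eigenvalues.

\section{Dirichlet eigenvalues of the nodal domains of Robin eigenfunctions}
\label{sec:dirichlet}

For a bounded open set $D$, we write $\lambda_k(D)$ for the $k$-th eigenvalue of
$-\Delta$ with the Dirichlet condition on the whole of $\partial D$. We set
$a_+=\max\{a,0\}$ and
\[
H:=\|(-h)_+\|_{L^\infty(\partial\Omega)},\qquad
d(x):=\operatorname{dist}(x,\partial\Omega),\qquad
\Omega_r:=\{x\in\Omega:d(x)<r\}.
\]
Since $\Omega$ is Lipschitz, the embedding
$W^{1,1}(\Omega)\to L^{n/(n-1)}(\Omega)$ and the trace map
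$W^{1,1}(\Omega)\to L^1(\partial\Omega)$ are bounded \cite[Chapter 4]{EG}. Apply
them to $f^2$ and use $\|\nabla(f^2)\|_1\le2\|f\|_2\|\nabla f\|_2$. This gives
constants $A,L>0$, depending only on $\Omega$, such that
\begin{equation}\label{eq:sobolev}
\int_{\partial\Omega}f^2+\|f^2\|_{L^{n/(n-1)}(\Omega)}
\le A\big(\|\nabla f\|_2+L\big)
\qquad\text{if }f\in H^1(\Omega)\text{ and }\|f\|_2=1.
\end{equation}

Let $u$ be a Robin eigenfunction with eigenvalue $\mu$. Put
\begin{equation}\label{eq:kappa}
\kappa:=\sqrt{\mu_+}+AH+L,
\end{equation}
and, for each nodal domain $D$ of $u$, put $u_D:=u\one_D/\|u\|_{L^2(D)}$. The
gradient bound in the next lemma is a variant of \cite[Proposition 2.2]{HS} and
\cite[Proposition 2.4]{GHLS}.

\begin{lemma}\label{lem:mass}
Each $u_D$ belongs to $H^1(\Omega)$ and satisfies $\|\nabla u_D\|_2\le\kappa$.
For every measurable set $E\subset\Omega$,
\begin{equation}\label{eq:mass}
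\sum_D\Big(\int_Eu_D^2\Big)^n\le(2A\kappa)^n|E|,
\end{equation}
where the sum runs over the nodal domains of $u$. In particular, $u$ has at most
$(2A\kappa)^n|\Omega|$ nodal domains.
\end{lemma}

\begin{proof}
Fix $D$ and scale $u$ so that $u_D=u\one_D$. As $u$ is smooth in $\Omega$ and
vanishes on $\Omega\cap\partial D$, the function $u_D$ is locally Lipschitz in
$\Omega$. Its gradient equals $\nabla u$ on $D$ and vanishes almost everywhere
on its zero set $\Omega\setminus D$. Thus $u_D\in H^1(\Omega)$.

By density of smooth functions, the $W^{1,1}$ trace of a product of two $H^1$
functions is the product of their traces. The identity $uu_D=u_D^2$ therefore
holds on $\partial\Omega$ as well as in $\Omega$. Taking $f=u_D$ in
\eqref{eq:weak} and \eqref{eq:sobolev}, we find that $X:=\|\nabla u_D\|_2$
satisfies
\[
X^2=\mu-\int_{\partial\Omega}hu_D^2\le\mu_++AHX+AHL.
\]
If $X>\kappa$, then $X^2>X\sqrt{\mu_+}+AHX+XL\ge\mu_++AHX+AHL$, a contradiction.
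So $X\le\kappa$.

Since also $L\le\kappa$, H\"older's inequality and \eqref{eq:sobolev} give
\[
\int_Eu_D^2\le|E\cap D|^{1/n}\,\|u_D^2\|_{L^{n/(n-1)}(\Omega)}
\le2A\kappa\,|E\cap D|^{1/n}.
\]
Take $n$-th powers and sum over the disjoint sets $D$ to get \eqref{eq:mass}.
The last assertion is the case $E=\Omega$.
\end{proof}

\begin{prop}\label{prop:dirichlet}
Let $0<\eta<1$ and $r=1/(\eta\kappa)$. With at most
$(2A\kappa/\eta^2)^n|\Omega_{2r}|$ exceptions, the nodal domains $D$ of $u$
satisfy
\[
\sqrt{\lambda_1(D)}\le\frac{1+\eta}{1-\eta}\,\kappa.
\]
\end{prop}

\begin{proof}
By \eqref{eq:mass}, at most $(2A\kappa/\eta^2)^n|\Omega_{2r}|$ nodal domains
have $\int_{\Omega_{2r}}u_D^2>\eta^2$. Let $D$ be any other nodal domain. The
cut-off $\chi:=\min\{1,(d/r-1)_+\}$ vanishes on $\Omega_r$, equals $1$ on
$\Omega\setminus\Omega_{2r}$, and satisfies $|\nabla\chi|\le\eta\kappa$. The
function $\chi u_D\in H^1(D)$ extends continuously by zero to $\partial D$. Hence
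it lies in $H^1_0(D)$: up to sign, it is the $H^1$ limit as $s\downarrow0$ of
the functions $(\chi|u_D|-s)_+$, which have compact support in $D$. It remains
to note that
\[
\|\chi u_D\|_2\ge1-\eta,\qquad
\|\nabla(\chi u_D)\|_2\le\kappa+\eta\kappa.\qedhere
\]
\end{proof}

\section{Pleijel's theorem and its improvement on Lipschitz domains}
\label{sec:pleijel}

We first recover the unimproved bound \cite[Theorem 3.1]{GHLS}.

\begin{thm}\label{thm:pleijel}
For every bounded Lipschitz domain $\Omega\subset\R^n$ and every
$h\in L^\infty(\partial\Omega,\R)$,
\[
\limsup_{k\to\infty}\frac{\nodal(k)}{k}\le\gamma(n).
\]
\end{thm}

Write $B(x,R)$ for the open ball with centre $x$ and radius $R$, and
$B_R=B(0,R)$. Call $\theta>0$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
N\omega_nR^n\le\theta\,|U+B_{2R}|
\end{equation}
whenever $R>0$ and $U\subset\R^n$ is a bounded open set containing $N$ pairwise
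disjoint domains $D_i$ with $\lambda_1(D_i)\le j^2/R^2$. The Faber--Krahn
inequality says that each such domain has volume at least $\omega_nR^n$. So $1$
is admissible, and Theorem~\ref{thm:pleijel} is a case of the following lemma.

\begin{lemma}\label{lem:transfer}
If $\theta$ is admissible, then
$\limsup_{k\to\infty}\nodal(k)/k\le\theta\gamma(n)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Let $\kappa_k$ be given by \eqref{eq:kappa} with
$\mu=\mu_k$, and set $r_k=1/(\eta\kappa_k)$ and
$R_k=\frac{1-\eta}{1+\eta}\,j/\kappa_k$. By Proposition~\ref{prop:dirichlet} and
\eqref{eq:admissible},
\[
\frac{\nodal(k)}{\kappa_k^n}\le\Big(\frac{2A}{\eta^2}\Big)^n|\Omega_{2r_k}|
+\theta\Big(\frac{1+\eta}{1-\eta}\Big)^n\frac{|\Omega+B_{2R_k}|}{\omega_nj^n}.
\]
As $k\to\infty$ we have $\kappa_k\sim\sqrt{\mu_k}\to\infty$, so that
$|\Omega_{2r_k}|\to0$ and $|\Omega+B_{2R_k}|\to|\overline\Omega|=|\Omega|$. The
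boundary term in \eqref{eq:weak} vanishes on $H^1_0(\Omega)$, so the min-max
principle gives $\mu_k\le\lambda_k(\Omega)$. By Weyl's law for the Dirichlet
Laplacian,
\[
\limsup_{k\to\infty}\frac{\kappa_k^n}{k}
\le\lim_{k\to\infty}\frac{\lambda_k(\Omega)^{n/2}}{k}
=\frac{(2\pi)^n}{\omega_n|\Omega|}.
\]
Multiply the two estimates and let $\eta\to0$.
\end{proof}

We turn to the main theorem.

\begin{thm}[Improved Pleijel theorem]\label{thm:improved}
For each $n\ge2$ there is $\varepsilon(n)>0$ such that, for every bounded
Lipschitz domain $\Omega\subset\R^n$ and every
$h\in L^\infty(\partial\Omega,\R)$,
\[
\limsup_{k\to\infty}\frac{\nodal(k)}{k}\le\gamma(n)-\varepsilon(n).
\]
\end{thm}

By Lemma~\ref{lem:transfer}, it is enough to find an admissible $\theta<1$, a
problem in which $\Omega$ and $h$ no longer appear. We shall attach a centre to
each domain of nearly minimal volume. Orthogonality of the ground states will
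keep these centres apart, and this limits their number.

By the \emph{ground state} of a bounded domain we mean its positive,
$L^2$-normalised first Dirichlet eigenfunction, extended by zero to $\R^n$. Let
$\phi$ be the ground state of $B_1$, let $\phi_x:=\phi(\cdot-x)$, and let
$\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\R^n)$.

\begin{prop}\label{prop:stable}
For every $\sigma>0$ there is $\delta=\delta(n,\sigma)>0$ with the following
property. If $v$ is the ground state of a bounded domain $D\subset\R^n$ with
$\lambda_1(D)\le j^2$ and $|D|\le(1+\delta)\omega_n$, then
$\|v-\phi_x\|_2\le\sigma$ for some $x\in D$.
\end{prop}

The proof is in the Appendix. The only fact about packings that we need is the
following one.

\begin{lemma}\label{lem:balls}
There is $t=t(n)\in(0,\frac12)$ such that, for any points
$x_1,\dots,x_M\in\R^n$ at mutual distances at least $2(1-t)$,
\[
\Big|\bigcup_{i=1}^MB(x_i,1+t)\Big|\ge(1+t)M\omega_n.
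\]
\end{lemma}

\begin{proof}
Let $0<t<\frac12$. The ball $B(x_i,1+t)$ meets at most $7^n$ of the others,
because the balls of radius $\frac12$ about their centres are disjoint and lie
in $B(x_i,\frac72)$.

To estimate the intersection of two of the balls, choose coordinates
$(y_1,y')\in\R\times\R^{n-1}$ in which their centres are $(\pm a,0)$, with
$a\ge1-t$. A common point satisfies $(|y_1|+a)^2+|y'|^2<(1+t)^2$, whence
$|y_1|<2t$ and $|y'|<2\sqrt t$. The intersection therefore has volume at most
$4^nt^{(n+1)/2}\le4^nt^{3/2}$; here we use $n\ge2$.

It follows that the part of each ball which lies in no other has volume at least
\[
(1+t)^n\omega_n-28^nt^{3/2}\ge(1+2t)\omega_n-28^nt^{3/2}.
\]
For $t=(\omega_n/28^n)^2$ the right-hand side equals $(1+t)\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:improved}]
Take $t$ from Lemma~\ref{lem:balls}. The function
$z\mapsto\langle\phi,\phi_z\rangle$ is continuous, and it is positive for
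$|z|<2$. Let $3\sigma>0$ be its minimum on $\{|z|\le2(1-t)\}$, and take $\delta$
from Proposition~\ref{prop:stable}. The numbers $t$, $\sigma$ and $\delta$
depend only on $n$. We claim that
\[
\theta:=\frac{1+\delta/(1+t)}{1+\delta}<1
\]
is admissible.

By scaling, it suffices to check \eqref{eq:admissible} for $R=1$. Let
$D_1,\dots,D_N\subset U$ be disjoint domains with $\lambda_1(D_i)\le j^2$ and
ground states $v_i$, and put $W:=|U+B_2|/\omega_n$. Number the domains so that
$|D_i|\le(1+\delta)\omega_n$ exactly when $i\le M$, where $0\le M\le N$. Each
$D_i$ has volume at least $\omega_n$ by the Faber--Krahn inequality, so
\begin{equation}\label{eq:volume}
M+(1+\delta)(N-M)\le W.
\end{equation}
For $i\le M$, Proposition~\ref{prop:stable} provides $x_i\in D_i$ with
$\|v_i-\phi_{x_i}\|_2\le\sigma$. For distinct $i,l\le M$ we have
$\langle v_i,v_l\rangle=0$, and thus
\[
\langle\phi_{x_i},\phi_{x_l}\rangle
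=\langle\phi_{x_i}-v_i,\phi_{x_l}\rangle+\langle v_i,\phi_{x_l}-v_l\rangle
\le2\sigma.
\]
By the choice of $\sigma$, this forces $|x_i-x_l|>2(1-t)$. The balls
$B(x_i,1+t)$ lie in $U+B_2$, so Lemma~\ref{lem:balls} gives $M\le W/(1+t)$.
Inserting this in \eqref{eq:volume}, we obtain
\[
(1+\delta)N\le W+\delta M\le\Big(1+\frac{\delta}{1+t}\Big)W,
\]
which is the claim. Lemma~\ref{lem:transfer} now gives the theorem with
$\varepsilon(n)=(1-\theta)\gamma(n)$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:dirichlet} transfers other bounds for Dirichlet partitions
to the Robin problem in the same way. For $n=2$, let $\mathfrak L_N(\Omega)$ be
the infimum of $\max_i\lambda_1(D_i)$ over families of $N$ disjoint subdomains
of $\Omega$. A recent computer-assisted preprint of Zhang \cite[Theorem 1]{Zh}
states that $|\Omega|\mathfrak L_N(\Omega)/N$ tends to the first Dirichlet
eigenvalue $\Gamma$ of the regular hexagon of unit area. Granting this, the
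proof of Lemma~\ref{lem:transfer} gives
$\limsup_{k\to\infty}\nodal(k)/k\le4\pi/\Gamma$ in the plane. Nothing else in
this paper depends on \cite{Zh}.
\end{rem}

\section{Geometric bounds for Courant-sharp Robin eigenvalues without convexity}
\label{sec:sharp}

Suppose now that $\partial\Omega$ is of class $C^2$, and write $V=|\Omega|$. As
in \cite{GHLS}, let $1/t_+$ be the largest modulus of the principal curvatures
$c_1,\dots,c_{n-1}$ of $\partial\Omega$, and let $\delta_0$ be the minimum of
$t_+$ and the interior cut-distance. Thus $(y,s)\mapsto y-s\nu(y)$ is a $C^1$
diffeomorphism from $\partial\Omega\times[0,\delta_0)$ onto
$\partial\Omega\cup\Omega_{\delta_0}$, with Jacobian $\prod_i(1-c_is)$. On this
set $d=s$ is of class $C^2$, with $\nabla d=-\nu(y)$ and
$\Delta d=-\sum_ic_i/(1-c_is)$; see \cite[Section 14.6]{GT}. In this section
$C$ stands for positive constants that depend only on $n$.

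\begin{thm}\label{thm:sharp}
Let $\Omega\subset\R^n$ be a bounded domain with $C^2$ boundary. If $\mu_k$ is
Courant-sharp, then
\[
\mu_k\le C\big(\delta_0^{-1}+H\big)^2\qquad\text{and}\qquad
k\le CV\big(\delta_0^{-1}+H\big)^n.
\]
In particular, there are at most $CV(\delta_0^{-1}+H)^n$ Courant-sharp
eigenvalues.
\end{thm}

We first control the constants of Section~\ref{sec:dirichlet}, using a vector
field of the kind employed in \cite{HS,GHLS}.

\begin{lemma}\label{lem:geometry}
Inequality \eqref{eq:sobolev} holds with $L=1/\delta_0$ and with $A$ depending
only on $n$. Moreover, $|\Omega_r|\le CrLV$ for all $r>0$.
\end{lemma}

\begin{proof}
The field $F:=-(1-2Ld)_+\nabla d$ is Lipschitz on $\overline\Omega$ and equals
$\nu$ on $\partial\Omega$. It satisfies $|F|\le1$ and
$|\dive F|\le2L+2(n-1)L$. For $f\in H^1(\Omega)$ with $\|f\|_2=1$, the
divergence theorem applied to $f^2F$ gives
\begin{equation}\label{eq:trace}
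\int_{\partial\Omega}f^2\le2\|\nabla f\|_2+2nL.
\end{equation}
The Sobolev inequality in $BV(\R^n)$ \cite[Chapter 5]{EG}, applied to the
extension of $f^2$ by zero, reads
\[
\|f^2\|_{L^{n/(n-1)}(\Omega)}
\le C\Big(\int_\Omega|\nabla(f^2)|+\int_{\partial\Omega}f^2\Big).
\]
Together these prove the first assertion. Taking $f$ constant in
\eqref{eq:trace} gives $|\partial\Omega|\le2nLV$. For $r\le\delta_0$ the
Jacobian formula then yields $|\Omega_r|\le2^{n-1}r|\partial\Omega|\le CrLV$.
For $r>\delta_0$ we simply have $|\Omega_r|\le V\le rLV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $A$ and $L$ from Lemma~\ref{lem:geometry}. Put $\mu=\mu_k$, $T=L+H$ and
$w_n=\omega_n/(2\pi)^n$, and fix $\alpha$ and $\beta$, depending only on $n$,
with $\gamma(n)<\alpha<\beta<1$. To prove the first bound we may assume that
$\mu>T^2$. Then $\tau:=T/\sqrt\mu<1$ and
$\sqrt\mu\le\kappa\le(1+C\tau)\sqrt\mu$.

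Apply Proposition~\ref{prop:dirichlet} to an eigenfunction with $k$ nodal
domains, choosing $\eta$ so that
$\gamma(n)\big(\frac{1+\eta}{1-\eta}\big)^n=\alpha$. By
Lemma~\ref{lem:geometry} there are at most $C\tau V\kappa^n$ exceptional
domains. By the Faber--Krahn inequality and the identity
$1/(\omega_nj^n)=\gamma(n)w_n$, there are at most $\alpha w_nV\kappa^n$ others.
Hence
\begin{equation}\label{eq:upper}
k\le(\alpha+C\tau)\,w_nV\mu^{n/2}.
\end{equation}

For a lower bound we use Dirichlet bracketing with cubes, as in \cite{BG}. The
number of Dirichlet eigenvalues below $\mu$ of a cube of side $\ell=a/\sqrt\mu$
is the number of $m\in\{1,2,\dots\}^n$ with $|m|<a/\pi$. This is asymptotic to
$w_na^n$ as $a\to\infty$, so we can fix $a=a(n)$ for which it is at least
$\beta w_na^n$. In a grid of side $\ell$, the closed cubes contained in $\Omega$
cover $\Omega\setminus\Omega_{2\sqrt n\,\ell}$. By Lemma~\ref{lem:geometry}
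there are at least $(1-C\tau)V/\ell^n$ of them. The min-max principle gives
\begin{equation}\label{eq:lower}
k>\#\{i:\mu_i<\mu\}\ge(\beta-C\tau)\,w_nV\mu^{n/2}.
\end{equation}

Comparing \eqref{eq:upper} with \eqref{eq:lower} yields $\beta-\alpha\le C\tau$,
that is, $\mu\le CT^2$. Whatever the sign of $\mu$, we now have $\kappa\le CT$,
and Lemma~\ref{lem:mass} gives $k\le(2A\kappa)^nV\le CVT^n$.
\end{proof}

\begin{rem}
Let $\rho=|\partial\Omega|/V^{1-1/n}$, and let $\delta_1\le\delta_0$ be defined
like $\delta_0$ but with the two-sided cut-distance. Theorems 4.4 and 4.7 of
\cite{GHLS} bound the Courant-sharp eigenvalues and, for convex $\Omega$, their
number by
\[
C\big(V^{2/n}\delta_1^{-4}+\rho^4V^{-2/n}+V^{2/n}H^4\big)
\quad\text{and}\quad
C\big(V^2t_+^{-2n}+\rho^{2n}+V^2H^{2n}\big),
\]
respectively. Both bounds follow from Theorem~\ref{thm:sharp}. Indeed,
$T^2\le V^{-2/n}+V^{2/n}T^4$ and $VT^n\le1+V^2T^{2n}$, while
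$\rho\ge n\omega_n^{1/n}$, and $\delta_0=t_+$ when $\Omega$ is convex.
\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:stable}}

We start with the mean value inequality \eqref{eq:mvintro}.

\begin{lemma}\label{lem:mean}
If $v$ is the ground state of a bounded domain $D$ with $\lambda_1(D)\le j^2$,
then
\[
v(x)\le\phi(0)\,\langle v,\phi_x\rangle\qquad\text{for all }x\in D.
\]
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\R^n)$ and $s>0$. Test the equation for $v$ with
$\psi\min\{v/s,1\}\in H^1_0(D)$ and drop the non-negative term
$s^{-1}\int_{\{v<s\}}\psi|\nabla v|^2$. This gives
\[
\int_D\min\{v/s,1\}\,\nabla v\cdot\nabla\psi\le j^2\int_Dv\psi.
\]
Letting $s\to0$, we see that $-\Delta v\le j^2v$ in the sense of distributions
on all of $\R^n$. The convolution $w$ of $v$ with a non-negative mollifier
therefore satisfies $\Delta w+j^2w\ge0$ pointwise.

Let $m(r)$ be the mean of $w$ over the sphere $\partial B(x,r)$. Averaging the
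last inequality over this sphere gives $(r^{n-1}m')'+j^2r^{n-1}m\ge0$. The
radial function $\phi=\phi(r)$ is positive on $[0,1)$ and satisfies the
corresponding equation there. Consequently
\[
\big(r^{n-1}(m'\phi-m\phi')\big)'
=\phi\,\big((r^{n-1}m')'+j^2r^{n-1}m\big)\ge0\qquad(0<r<1).
\]
Since $r^{n-1}(m'\phi-m\phi')$ vanishes at $r=0$, it is non-negative. So
$m/\phi$ is non-decreasing, and $m(r)\ge w(x)\phi(r)/\phi(0)$ for $r<1$. As
$\|\phi\|_2=1$, it follows that
\[
\langle w,\phi_x\rangle=\int_{B_1}m(|y|)\,\phi(y)\,dy\ge\frac{w(x)}{\phi(0)}.
\]
Now shrink the mollifier. Then $w\to v$ in $L^2$, and $w(x)\to v(x)$ because $v$
is continuous in $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Suppose that the statement fails for some $\sigma$, which we may take in
$(0,1)$. Then there are bounded domains $D_i$, $i\ge1$, with
$\lambda_1(D_i)\le j^2$ and $|D_i|\le(1+1/i)\omega_n$, whose ground states
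satisfy
\[
2-2\langle v_i,\phi_x\rangle=\|v_i-\phi_x\|_2^2>\sigma^2
\qquad\text{for all }x\in D_i.
\]
By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:cap}
v_i\le(1-\sigma^2/2)\,\phi(0)\qquad\text{on }\R^n.
\end{equation}

The symmetric decreasing rearrangement $v_i^*$ obeys the same bound, has
$L^2$ norm $1$, and vanishes for $|x|^n>1+1/i$. The P\'olya--Szeg\H{o}
inequality \cite[Lemma 7.17]{LL} gives
$\|\nabla v_i^*\|_2\le\|\nabla v_i\|_2\le j$. By Rellich's theorem, a
subsequence of $(v_i^*)$ converges weakly in $H^1(\R^n)$ and strongly in
$L^2(\R^n)$ to some $g\ge0$ with $\|g\|_2=1$ and $\|\nabla g\|_2\le j$. This
limit vanishes almost everywhere outside $B_1$, so it belongs to $H^1_0(B_1)$
and minimises the Rayleigh quotient there. The first eigenvalue of $B_1$ is
simple, hence $g=\phi$. Thus $\phi$ satisfies the bound \eqref{eq:cap} almost
everywhere, which is false near the origin.
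\end{proof}

\end{document}
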